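\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\epsilon{\varepsilon}

\title[A short proof of flexible $3$-choosability]{A short proof that graphs with maximum average degree less than $3$ are flexibly $3$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{weighted $\epsilon$-flexibly $3$-choosable} if, whenever each vertex has a list of three colors carrying nonnegative weights, some proper coloring from these lists collects at least an $\epsilon$ fraction of the total weight. Bi and Bradshaw showed that every graph with maximum average degree less than $3$ has this property for $\epsilon = 2^{-30}$. Bradshaw, Choi, and Kostochka later reached $\epsilon = \frac15$ using the potential method.

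We give a short, self-contained proof with $\epsilon = \frac14$. The proof also applies to DP-coloring, where the constant $\frac14$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Flexibility of sparse graphs}
All graphs are finite and simple. A \emph{$k$-assignment} $L$ gives each vertex $v$ of a graph $G$ a list $L(v)$ of $k$ colors, and an \emph{$L$-coloring} is a proper coloring $\phi$ with $\phi(v) \in L(v)$ for all $v$. We call $G$ \emph{weighted $\epsilon$-flexibly $k$-choosable} if, for any $k$-assignment $L$ and any nonnegative weights $w(v,c)$, some $L$-coloring $\phi$ satisfies
\begin{equation}
\label{eqn:flex}
\sum_{v \in V(G)} w(v,\phi(v)) \geq \epsilon \sum_{v \in V(G)} \sum_{c \in L(v)} w(v,c).
\end{equation}

This notion is due to Dvo\v{r}\'ak, Norin, and Postle \cite{DNP}, who asked whether lists of size $d+1$ make all $d$-degenerate graphs flexible for some $\epsilon = \epsilon(d) > 0$. A test case for $d=2$ is the class of graphs with $\mad(G) < 3$, where the \emph{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$. Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek, and Pangr\'ac \cite{DMMP} handled the subclass of planar graphs of girth at least $6$, and Bi and Bradshaw settled the whole class.

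\begin{theorem}[\cite{BB}]
\label{thm:BB}
Every graph $G$ with $\mad(G) < 3$ is weighted $2^{-30}$-flexibly $3$-choosable.
\end{theorem}

\subsection{Background: Earlier proofs}
The usual way to obtain (\ref{eqn:flex}) is to build a random coloring in which each vertex takes each of its colors with probability at least $\epsilon$. Bi and Bradshaw \cite{BB} do this with reducible subgraphs of unbounded order and a discharging argument. Most of their effort goes into terminal blocks of maximum degree $3$. For these they adapt the flexible Brooks theorem of Bradshaw, Masa\v{r}\'ik, and Stacho \cite{BMS}, which requires the theory of degree-choosability and separate arguments for three exceptional graphs.

Cambie, Cames van Batenburg, and Zhu \cite{CCZ} obtained the optimal value $\epsilon = \frac13$ for a subclass of the graphs in Theorem \ref{thm:BB} that includes the planar graphs of girth at least $6$. They work in the more general setting of DP-coloring, and they repeatedly delete an induced tree whose vertices each have at most one outside neighbor. They also showed that in this setting, the value $\frac13$ fails for some graph with $\mad(G)<3$.

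Bradshaw, Choi, and Kostochka \cite{BCK} gave a second proof of the full theorem, with $\epsilon = \frac15$. Their result extends to DP-coloring of multigraphs outside an explicit family of obstructions. They derive it from a stronger statement about a potential function, using distributions with $\epsilon = \frac13$ as an auxiliary tool.

\subsection{Our results}
We prove the following strengthening of Theorem \ref{thm:BB}.

\begin{theorem}
\label{thm:main}
Every graph $G$ with $\mad(G) < 3$ is weighted $\frac14$-flexibly $3$-choosable.
\end{theorem}

We borrow the tree reduction from \cite{CCZ}, and the gluing step at a cut vertex and the discharging rules from \cite{BB}. The simplification comes from our treatment of graphs of maximum degree at most $3$. If such a graph is connected and bridgeless, then the tree reduction alone gives $\epsilon = \frac13$ for each of its proper induced subgraphs. A union bound then lets us put back one vertex of degree $2$, at the price of lowering $\frac13$ to $\frac14$, and $\frac14$ is just large enough for gluing across a bridge. As a result, we need no Brooks-type theorem, no exceptional graphs, and no potential function. Every step, including the borrowed ones, is proved below.

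Section \ref{sec:framework} sets up the distributions and the tree reduction. Section \ref{sec:tools} contains four short tools, and Section \ref{sec:proof} completes the proof by discharging.

\section{A reducible tree framework}
\label{sec:framework}

It is convenient to arrange that a colored vertex always forbids exactly one color at each neighbor. We therefore use the DP-colorings of Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{definition}
A \emph{cover} of $G$ consists of a $3$-assignment $L$ and, for each edge $uv$, a perfect matching $M_{uv}$ between the colors at $u$ and the colors at $v$. Matched colors are said to \emph{conflict}. A \emph{coloring} of $G$ chooses $\phi(v) \in L(v)$ for each vertex $v$ so that no edge receives conflicting colors. For $0 < \epsilon \leq \frac13$, an \emph{$\epsilon$-distribution} is a probability distribution on colorings $\phi$ such that
\[
\Pr(\phi(v) = c) \geq \epsilon \qquad \text{for all } v \in V(G) \text{ and } c \in L(v).
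\]
\end{definition}

The last term is taken from \cite{BCK}. In a $\frac13$-distribution, all of these probabilities equal $\frac13$. The graph with no vertices vacuously has a $\frac13$-distribution. We will prove the following.

\begin{theorem}
\label{thm:DP}
If $\mad(G) < 3$, then $G$ has a $\frac14$-distribution for every cover.
\end{theorem}

To deduce Theorem \ref{thm:main}, let $L$ be a $3$-assignment. For each edge $uv$, match each color of $L(u) \cap L(v)$ with itself, and match the remaining colors arbitrarily. Every coloring for this cover is an $L$-coloring. Under a $\frac14$-distribution, the left side of (\ref{eqn:flex}) has expectation at least $\frac14 \sum_{v}\sum_{c} w(v,c)$, so some $L$-coloring satisfies (\ref{eqn:flex}) with $\epsilon = \frac14$. This averaging step comes from \cite{DNP}.

From now on, each graph comes with a fixed cover, which its subgraphs inherit.

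\begin{definition}
A \emph{reducible tree} in $G$ is a nonempty induced subtree $T$ such that each vertex of $T$ has at most one neighbor in $G \setminus T$.
\end{definition}

We will use two basic examples:
\begin{enumerate}
\item[(T1)] a single vertex of degree at most $1$ in $G$;
\item[(T2)] an induced path joining two distinct vertices of degree $2$ in $G$, whose internal vertices have degree at most $3$ in $G$.
\end{enumerate}
The case $\epsilon = \frac13$ of the next lemma is from \cite{CCZ}. Versions for paths appear in \cite{DNP,BB}.

\begin{lemma}
\label{lem:tree}
If $T$ is a reducible tree in $G$ and $G \setminus T$ has an $\epsilon$-distribution, then $G$ has an $\epsilon$-distribution.
\end{lemma}
\begin{proof}
Color $G \setminus T$ according to its distribution. From the list of each $v \in V(T)$, delete the color that conflicts with the color of its outside neighbor, or a uniformly random color if $v$ has no outside neighbor. Exactly one color of $L(v)$ is deleted, and each is deleted with probability at least $\epsilon$. Hence each survives with probability at least $2\epsilon$.

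Root $T$, and name the two surviving colors at each vertex $a_v$ and $b_v$, starting arbitrarily at the root and working outward. If $v$ has parent $p$, then the conflicts between $\{a_p,b_p\}$ and the two survivors at $v$ form a matching. This matching lies within one of the two perfect matchings between these pairs, so the other contains no conflict. We may therefore choose the names at $v$ so that $a_v$ does not conflict with $a_p$, and $b_v$ does not conflict with $b_p$.

Now toss a fair coin, and color $T$ either with all the colors $a_v$ or with all the colors $b_v$. Both choices give a coloring of $G$, and each $v \in V(T)$ takes each color of $L(v)$ with probability at least $\frac12 \cdot 2\epsilon = \epsilon$.
\end{proof}

\section{Tools for building distributions}
\label{sec:tools}

We begin with two ways to glue distributions. The first follows \cite[Section 3]{BB}.

\begin{lemma}
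\label{lem:cut}
Let $G = G_1 \cup G_2$, where $G_1$ and $G_2$ share exactly one vertex $x$. If $G_1$ has an $\epsilon$-distribution and $G_2$ has a $\frac13$-distribution, then $G$ has an $\epsilon$-distribution.
\end{lemma}
\begin{proof}
Let $\phi_1$ and $\phi_2$ be the given random colorings. Sample $\phi_1$, and then sample $\phi_2$ conditioned on giving $x$ the same color. A vertex $v \in V(G_2)$ takes the color $c \in L(v)$ with probability
\[
\sum_{a \in L(x)} \Pr(\phi_1(x) = a) \cdot \frac{\Pr(\phi_2(x) = a,\ \phi_2(v) = c)}{1/3} \geq 3\epsilon \Pr(\phi_2(v) = c) = \epsilon. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:bridge}
Let $G$ consist of disjoint graphs $G_1$ and $G_2$ and one edge $xy$, with $x \in V(G_1)$ and $y \in V(G_2)$. If $G_1$ and $G_2$ have $\frac14$-distributions, then so does $G$.
\end{lemma}
\begin{proof}
Let $\phi_1$ and $\phi_2$ be the given random colorings. Rename colors so that $L(x) = L(y) = \{1,2,3\}$ and $M_{xy}$ matches equal colors. Choose random colors $a$ and $b$ with
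\[
\Pr(a = c) = 4\Pr(\phi_1(x) = c) - 1, \qquad \Pr(b = c) = 4\Pr(\phi_2(y) = c) - 1.
\]
In each case the three values are nonnegative and sum to $1$. A uniformly random entry of $(1,2,3,a)$ is then distributed as $\phi_1(x)$, and a uniformly random entry of $(1,2,3,b)$ is distributed as $\phi_2(y)$.

The entries of the first quadruple can be paired with those of the second so that paired entries differ. Indeed, up to a permutation of the colors, there are two cases:
\[
a = b = 1: \ \ (1,2),(2,1),(3,1),(1,3); \qquad a = 1,\ b = 2: \ \ (1,2),(2,3),(3,1),(1,2).
\]
Color $(x,y)$ with one of the four pairs, chosen uniformly. Then sample $\phi_1$ conditioned on the color of $x$, and $\phi_2$ conditioned on the color of $y$. This gives a coloring of $G$ whose restriction to each $G_i$ is distributed as $\phi_i$.
\end{proof}

The next lemma is the only step of the proof in which the constant decreases.

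\begin{lemma}
\label{lem:deg2}
If $u$ has degree $2$ in $G$ and $G \setminus \{u\}$ has a $\frac13$-distribution, then $G$ has a $\frac14$-distribution.
\end{lemma}
\begin{proof}
Color $G \setminus \{u\}$ according to its distribution. One or two colors remain available at $u$. Choose one of them uniformly, call the resulting coloring $\phi$, and put $p_c = \Pr(\phi(u) = c)$ for $c \in L(u)$. Each neighbor of $u$ forbids $c$ with probability $\frac13$, so
\[
p_c \geq \tfrac12 \left(1 - \tfrac13 - \tfrac13\right) = \tfrac16.
\]
In particular, for each $c \in L(u)$ we can fix a coloring $\phi_c$ of $G$ with $\phi_c(u) = c$.

The three numbers $1 - 3p_c$ sum to $0$, so at most two are positive, and each is at most $\frac12$. Hence there are numbers $q_c \geq \max\{0, 1-3p_c\}$ with sum $1$. Use the random coloring $\phi$ with probability $\frac34$, and use $\phi_c$ with probability $\frac14 q_c$ for each $c$. Then $u$ takes the color $c$ with probability $\frac14(3p_c + q_c) \geq \frac14$. Every other vertex takes each of its colors with probability at least $\frac34 \cdot \frac13 = \frac14$.
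\end{proof}

\begin{lemma}
\label{lem:subcubic}
Let $H$ be a connected bridgeless graph of maximum degree at most $3$.
\begin{enumerate}
\item If $H$ has a vertex of degree $2$, then $H$ has a $\frac14$-distribution.
\item If $H$ has two vertices of degree $2$, then $H$ has a $\frac13$-distribution.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F \neq H$ be a nonempty induced subgraph of $H$, and let $K$ be a component of $F$. At least two edges of $H$ leave $V(K)$, so $\sum_{v \in V(K)} (3 - \deg_F(v)) \geq 2$. Thus $K$ contains a vertex of degree at most $1$ in $F$, or two vertices of degree $2$ in $F$. That vertex, or a shortest path in $K$ between those two, is a reducible tree in $F$ by (T1) or (T2). By Lemma \ref{lem:tree} and induction on $|V(F)|$, every proper induced subgraph of $H$ has a $\frac13$-distribution.

Now (1) follows from Lemma \ref{lem:deg2}. For (2), apply Lemma \ref{lem:tree} to a shortest path in $H$ between two vertices of degree $2$.
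\end{proof}

\section{Proof of Theorem \ref{thm:DP}}
\label{sec:proof}

Suppose that $G$, with some cover, is a counterexample with as few vertices as possible. Then every proper induced subgraph of $G$ has a $\frac14$-distribution.

\subsection{Structure of the counterexample}
Since components can be colored independently, $G$ is connected. By Lemmas \ref{lem:tree} and \ref{lem:bridge}, $G$ has no reducible tree and no bridge. By (T1) and the bound on the average degree, $G$ has minimum degree exactly $2$. Call a vertex \emph{big} if its degree is at least $4$. By Lemma \ref{lem:subcubic}(1), $G$ has a big vertex.

Delete all big vertices from $G$, and call a resulting component a \emph{region} if it contains a vertex of degree $2$ in $G$. Each region $R$ contains exactly one such vertex $u_R$, since a shortest path in $R$ between two of them would be reducible by (T2). All neighbors of $R$ outside $R$ are big, and there is at least one because $G$ is connected. Adapting the terms of \cite{BB}, we call $R$ \emph{expensive} if it has exactly one big neighbor, and \emph{cheap} otherwise.

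\begin{lemma}
\label{lem:regions}
A big vertex $v$ is adjacent to at most $\deg(v) - 2$ regions.
\end{lemma}
\begin{proof}
Suppose that $v$ is adjacent to at least $\deg(v) - 1$ regions. For each such region $R$, take a shortest path from $v$ to $u_R$ in $G[V(R) \cup \{v\}]$. Distinct regions are disjoint and nonadjacent, so the union $T$ of these paths is an induced tree. The vertex $v$ has at least $\deg(v) - 1$ neighbors in $T$, each end $u_R$ has one of its two neighbors in $T$, and every other vertex of $T$ has two of its three neighbors in $T$. Hence $T$ is reducible, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:expensive}
If $v$ is the big neighbor of an expensive region $R$, then at least three edges join $v$ to $R$, and $\deg(v) \geq 5$.
\end{lemma}
\begin{proof}
Let $H = G[V(R) \cup \{v\}]$, which is connected. No vertex of $H$ other than $v$ has a neighbor outside $H$, so a bridge of $H$ would be a bridge of $G$. Hence $H$ is bridgeless, and $\deg_H(v) \geq 2$. If $\deg_H(v) = 2$, then $v$ and $u_R$ both have degree $2$ in $H$, so $H$ has a $\frac13$-distribution by Lemma \ref{lem:subcubic}(2). Lemma \ref{lem:cut}, applied to $G \setminus R$ and $H$, then gives a $\frac14$-distribution on $G$, a contradiction. Thus $\deg_H(v) \geq 3$.

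Suppose that $\deg_G(v) = 4$. If $\deg_H(v) = 3$, then the fourth edge at $v$ is a bridge of $G$. If $\deg_H(v) = 4$, then $G = H$, and all vertices other than $v$ and $u_R$ have degree $3$, so $G$ has average degree exactly $3$. Both cases are impossible.
\end{proof}

\subsection{Discharging}
Start with charge $\deg(v) - 3$ at each vertex $v$. As $\mad(G)<3$, these charges have a negative sum. For each region $R$, every big neighbor of $R$ sends charge to $u_R$: it sends $\frac12$ if $R$ is cheap, and $1$ if $R$ is expensive.

A vertex of degree $2$ starts with charge $-1$ and receives at least $1$. A vertex of degree $3$ keeps charge $0$. Now let $v$ be a big vertex of degree $d$. If every region adjacent to $v$ is cheap, then by Lemma \ref{lem:regions}, $v$ sends at most
\[
\tfrac12 (d-2) \leq d-3.
\]
Otherwise, fix an expensive region $R$ adjacent to $v$. By Lemma \ref{lem:expensive}, we have $d \geq 5$, at most $d-3$ edges join $v$ to other regions, and each of those regions costs $v$ at most $\frac12$ per joining edge. So $v$ sends at most
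\[
1 + \tfrac12 (d-3) \leq d-3.
\]
Every vertex thus ends with nonnegative charge, although the sum is negative. This contradiction proves Theorem \ref{thm:DP}, and with it Theorems \ref{thm:main} and \ref{thm:BB}. \qed

\section{Conclusion}

The constant in Theorem \ref{thm:DP} cannot be increased. To see this, we use the graph with which Cambie, Cames van Batenburg, and Zhu \cite{CCZ} ruled out $\frac13$. Subdivide an edge $xy$ of $K_4$ with a vertex $u$, obtaining a graph with maximum average degree $\frac{14}{5}$. Give every vertex the list $\{1,2,3\}$, and let every matching be the identity, except that $M_{uy}$ exchanges $1$ and $2$. Every coloring $\phi$ has $\phi(x) = \phi(y)$, and if this color is $1$ or $2$, then $\phi(u) = 3$. The four events $\phi(x) = 1$, $\phi(x) = 2$, $\phi(u) = 1$, and $\phi(u) = 2$ are therefore pairwise disjoint, and one of them has probability at most $\frac14$.

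Theorem \ref{thm:DP} is consistent with the sharpness of $\frac15$ in \cite{BCK}, since the tight examples there have parallel edges. For list coloring, the best constant lies between $\frac14$ and $\frac13$, and the cover above does not arise from a list assignment by matching equal colors alone. This leaves the following question.

\begin{question}
What is the largest $\epsilon$ such that every graph $G$ with $\mad(G) < 3$ is weighted $\epsilon$-flexibly $3$-choosable?
\end{question}

\end{document}
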